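# A short proof that strictly two-sided confidence intervals for discrete distributions are not strictly nested

Claude

*Autonomous unpublished manuscript*

**Abstract.** Thulin and Zwanzig showed that strictly two-sided tests for a parameter of a discrete distribution have discontinuous $p$-values, and that the associated confidence intervals have neither strictly monotone bounds nor strict nestedness. We derive all three statements from one inequality: a $p$-value below 1 falls short of 1 by at least the probability of an outcome close to the observed one. We also settle, by counterexamples, two ambiguities in the original hypotheses.

## 1. Introduction

For count data, such as binomial or Poisson observations, a confidence interval is called exact if its coverage never falls below the nominal level $1-\alpha$. The classical exact intervals of Clopper and Pearson [2] and Garwood [4] allow an error probability of $\alpha/2$ on each side. Shorter intervals can often be obtained by ranking the outcomes with a single statistic $T$ and inverting the test with $p$-value

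$$
\lambda(\theta,x)=\mathrm P_\theta\bigl(T(\theta,X)\ge T(\theta,x)\bigr), \tag{1}
$$

as was done by Sterne [6] and Blaker [1]. Such tests and intervals are called strictly two-sided.

Irregularities of particular short binomial intervals were pointed out by Blaker [1] and by Vos and Hudson [8]. The general result is due to Thulin and Zwanzig [7, Proposition 3]: whatever the observation, a strictly two-sided $p$-value is discontinuous in $\theta$, and there are different confidence levels that give the same interval. Porter [5] draws on this result in recommending the Garwood interval. The goal of this paper is to give a simpler proof of it.

The idea can be seen in the Sterne test for a Poisson mean with $x=9$. For $9<\theta<10$ the observation is the most probable outcome, and the $p$-value is 1. For $\theta<9$ the neighbour 8 is more probable, and for $\theta>10$ the neighbour 10 is. The whole mass of that neighbour is then missing from (1). The $p$-value therefore drops abruptly from 1, to about 0.868 on the left and 0.875 on the right.

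The proof in [7] has several stages. It describes the outcomes counted in (1) by two integer cut-offs, shows that these vary with $\theta$, and argues that each change produces a jump. For nestedness, it then splits the parameter space into three parts, treats the cases in which a part is empty, and examines the limits at the ends of the set where $\lambda=1$. The idea of working near the value 1 is taken from that last step. A related result is that of Dümbgen [3, Theorem 1], who computes the Sterne $p$-value in strictly log-concave exponential families. His formula shows the role of the two neighbours for that test.

Our observation is that a bound on the missing mass is all that is needed. No jump has to be located, and the set of outcomes counted in (1) does not have to be followed as $\theta$ varies. The only theorems used are the intermediate value theorem and the existence of a minimum on a compact interval.

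Section 2 contains the setting, the result and its complete proof. Section 3 concludes. The two appendices concern the scope of the hypotheses and are not used in the proof.

## 2. The lack of strict nestedness

### 2.1. Setting

We keep the notation and labels of [7]. Throughout, $\Theta\subseteq\mathbb R$ is an open interval, $\mathcal X$ is a set of consecutive integers, and $0<\alpha<1$.

**Definition 1.** A family $(P_\theta)_{\theta\in\Theta}$ of distributions on $\mathcal X$ is in the class $\mathcal P(\Theta,\mathcal X)$ if, for each $k\in\mathcal X$:

- **A1.** $\mathrm P_\theta(X=k)$ is positive for all $\theta$.
- **A2.** $\theta\mapsto\mathrm P_\theta(X\le k)$ is strictly decreasing, unless $k=\sup\mathcal X$.
- **A3.** $\theta\mapsto\mathrm P_\theta(X=k)$ is differentiable.

**Definition 2.** The test with $p$-value (1) is *strictly two-sided* if:

- **B1.** Each $x\in\mathcal X$ is the unique minimizer of $T(\theta_x,\cdot)$ for some $\theta_x\in\Theta$.
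- **B2.** The null distribution of $T(\theta,X)$ is asymmetric for some $\theta$.
- **B3.** For each $\theta$ there is an $x_\theta\in\mathcal X$ such that $T(\theta,\cdot)$ decreases on $\{k<x_\theta\}$ and increases on $\{k>x_\theta\}$.

At a jump of $\lambda(\cdot,x)$, that is, at a point where the one-sided limits differ, the $p$-value is redefined as the lower limit of (1) at that point.

Two points in this definition need to be made precise.

First, [7] does not specify whether the monotonicity in B3 is strict. We take it to be strict. For finite $\mathcal X$ the choice is immaterial, since we prove the result without B3. For infinite $\mathcal X$ the result is false under weak monotonicity (Appendix B.1).

Second, B1 and (1) give

$$
\lambda(\theta_x,x)=1. \tag{2}
$$

As in the proof in [7], this value is understood to be unaffected by the redefinition at jumps. That is automatic if $T$ is continuous in $\theta$ (Appendix A). If the redefinition is allowed to overwrite (2), the result is again false (Appendix B.2).

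**Definition 3.** The confidence interval of the test is $I_\alpha(x)=(L_\alpha(x),U_\alpha(x))$, where $L_\alpha(x)$ and $U_\alpha(x)$ are the infimum and supremum of $\{\theta\in\Theta:\lambda(\theta,x)>\alpha\}$. It is *strictly nested* if $I_{\alpha'}(x)\subsetneq I_\alpha(x)$ whenever $\alpha<\alpha'$.

### 2.2. Examples

The tests studied in [7] are the likelihood ratio, score, Sterne and Blaker tests, in the binomial, Poisson and negative binomial models. In all these cases B3 holds strictly and $T$ is continuous in $\theta$, so the two clarifications exclude none of them. The details are in Appendix A.

### 2.3. The result and its proof

Parts (a)–(c) below make up Proposition 3 of [7].

**Proposition 1.** *Consider a strictly two-sided test for a family in $\mathcal P(\Theta,\mathcal X)$. For every $x\in\mathcal X$:*

*(a) $\lambda(\cdot,x)$ is not continuous;*

*(b) neither $L_\alpha(x)$ nor $U_\alpha(x)$ is strictly monotone in $\alpha$;*

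*(c) $I_\alpha(x)$ is not strictly nested.*

*In fact, both bounds are constant in $\alpha$ on some interval $[\alpha_0,1)$ with $\alpha_0<1$. If $\mathcal X$ is finite, B3 can be dropped.*

**Proof.** Fix $x$ and write $\lambda(\theta)$, $L_\alpha$ and $U_\alpha$. By A1 and A3, the function

$$
g(\theta)=\min\{\mathrm P_\theta(X=k):k\in\mathcal X,\ |k-x|\le2\}
$$

is positive and continuous. We claim that, for every $\theta$,

$$
\lambda(\theta)=1\quad\text{or}\quad\lambda(\theta)\le1-g(\theta). \tag{3}
$$

Suppose that the probability (1) is below 1, and choose $k$ nearest to $x$ with $T(\theta,k)<T(\theta,x)$. If $k\ge x+3$, then $T(\theta,x+1)\ge T(\theta,x)$, so B3 forces $x_\theta\le x+1$. But then $T(\theta,k-1)<T(\theta,k)$, contrary to the choice of $k$. The case $k\le x-3$ is symmetric. Hence $|k-x|\le2$, and (1) is at most $1-\mathrm P_\theta(X=k)\le1-g(\theta)$. A jump point is a limit of points where (1) is below 1, so the redefined value there is also at most $1-g(\theta)$. This proves (3).

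*(a)* By B2, $\mathcal X$ contains a point $y\ne x$. By B1, $T(\theta_y,y)<T(\theta_y,x)$, so $\lambda(\theta_y)<1$. By (2) and (3), the function $(1-\lambda)/g$ is 0 at $\theta_x$, is at least 1 at $\theta_y$, and takes no value in $(0,1)$. It is therefore not continuous on the interval $\Theta$, and neither is $\lambda$.

*(b) and (c)* If $U_\alpha=\sup\Theta$ for all $\alpha$, the upper bound is constant. Otherwise choose $\beta$ with $U_\beta<\sup\Theta$. On the compact interval $[\theta_x,U_\beta]\subset\Theta$, the function $g$ has a minimum $\delta>0$. Let $\alpha\ge\max(\beta,1-\delta)$. Any $\theta\ge\theta_x$ with $\lambda(\theta)>\alpha$ lies in this interval, and so has $\lambda(\theta)=1$ by (3). In view of (2),

$$
U_\alpha=\sup\{\theta:\lambda(\theta)=1\},
$$

which does not depend on $\alpha$. By symmetry, $L_\alpha$ is also constant for all $\alpha$ close to 1. This gives (b) and (c).

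If $\mathcal X$ is finite, take the minimum defining $g$ over all of $\mathcal X$. Then (3) holds without B3, which was used nowhere else. $\square$

## 3. Conclusion

All three defects follow from (3). The proof does not use stochastic monotonicity, it uses differentiability only through continuity, and it uses asymmetry only to exclude a one-point sample space. It applies equally if the $p$-value is not redefined at jumps.

The proof of (c) in [7] proceeds by finding an interval of values that $\lambda(\cdot,x)$ omits. Such an interval need not exist, because the $p$-value can approach 1 at an end of $\Theta$; see the end of Appendix B.2. In the proof above, this is the trivial case in which a bound equals that end of $\Theta$ for every $\alpha$.

Like the original statement, Proposition 1 does not say whether strict nestedness fails at the small values of $\alpha$ used in practice. That question is studied in [7, Section 2.4].

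## Appendix A: The standard tests

We check the strict form of B3 for the binomial, Poisson and negative binomial models. The last is written as $\mathrm P_\theta(X=k)=\binom{k+r-1}{k}(1-\theta)^r\theta^k$.

*The score and likelihood ratio tests.* The score statistic is $(k-\mathrm E_\theta X)^2/\operatorname{Var}_\theta X$. Up to terms affine in $k$, the logarithm of the likelihood ratio statistic in the three models is

$$
k\log k+(n-k)\log(n-k),\qquad k\log k,\qquad k\log k-(k+r)\log(k+r).
$$

Thus the score statistic and the log likelihood ratio are strictly convex in the real variable $k$. Both are smallest at $\mathrm E_\theta X$, so B3 holds with $x_\theta=\lfloor\mathrm E_\theta X\rfloor$.

*The Sterne test.* Here $T(\theta,k)=1/\mathrm P_\theta(X=k)$. The ratios $\mathrm P_\theta(X=k+1)/\mathrm P_\theta(X=k)$ are

$$
\frac{(n-k)\theta}{(k+1)(1-\theta)},\qquad\frac{\theta}{k+1},\qquad\frac{(k+r)\theta}{k+1}.
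$$

Each is eventually below 1, and is either strictly decreasing or always below 1. Take $x_\theta$ to be the first $k$ at which the ratio is below 1.

*The Blaker test.* Here $T(\theta,k)=1/\min\{\mathrm P_\theta(X\le k),\mathrm P_\theta(X\ge k)\}$. The first tail increases strictly in $k$ and the second decreases strictly. Take $x_\theta$ to be the first $k$ at which the first tail is at least the second.

All four statistics are continuous in $\theta$. For any such statistic satisfying B1 and B3, the finitely many inequalities $T(\theta,x)<T(\theta,k)$, $0<|k-x|\le2$, persist in a neighbourhood of $\theta_x$. By the argument for (3), the probability (1) equals 1 throughout that neighbourhood. Hence $\theta_x$ is not a jump point, and (2) is preserved.

## Appendix B: Counterexamples

### B.1. Weak monotonicity on an infinite sample space

Let $\Theta=\mathbb R$, $\mathcal X=\{0,1,2,\dots\}$ and $x=0$. The function $\phi(t)=1/(1+3^{3-2t})$ increases strictly from 0 to 1, has a bounded derivative, and satisfies $\phi(1)=1/4$ and $\phi(2)=3/4$. Put

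$$
p_\theta(k)=2\cdot3^{1-k}\phi(\theta)\phi(2^k\theta)\quad(k\ge2),\qquad S(\theta)=\sum_{k\ge2}p_\theta(k).
$$

Then $S<\phi$, and $S(\theta)\to1$ as $\theta\to\infty$. The sum is differentiable, since the derivatives of its terms are uniformly $O((2/3)^k)$. Choose a differentiable increasing $\psi:\mathbb R\to(0,1)$ with

$$
\psi(1/2)=\frac{p_{1/2}(2)}{1-S(1/2)},\qquad\psi(1)=\frac{S(1)}{1-S(1)}.
$$

This is possible because the first value is positive and smaller than the second, which is below $1/3$. Set

$$
p_\theta(1)=(1-S(\theta))\psi(\theta),\qquad p_\theta(0)=(1-S(\theta))(1-\psi(\theta)).
$$

These probabilities satisfy A1 and A3. They satisfy A2 because $p_\theta(0)$ is strictly decreasing in $\theta$ and each $p_\theta(k)$, $k\ge2$, is strictly increasing.

For $\theta\le0$, let $T(\theta,k)=k$. For $\theta>0$, let $T(\theta,\cdot)$ be 0 on $D_\theta$ and 1 elsewhere, where

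$$
D_\theta=\begin{cases}\{j\},&2^{-j}\le\theta<2^{1-j},\quad j\ge1,\\ \{2,3,\dots\},&\theta\ge1.\end{cases}
$$

Then B1, B2 and the weak form of B3 hold. The $p$-value is 1 for $\theta\le0$ and $1-\mathrm P_\theta(X\in D_\theta)$ for $\theta>0$.

This function is continuous. Its pieces agree at $2^{-j}$ for $j\ge2$ because $\phi(2)=3\phi(1)$, and at $1/2$ and 1 by the choice of $\psi$. Continuity at 0 follows from $p_\theta(j)\le2\cdot3^{1-j}$.

Since $\lambda(\theta,0)\to0$ as $\theta\to\infty$, the bound $U_\alpha(0)$ is finite and satisfies $\lambda(U_\alpha(0),0)=\alpha$. It is therefore strictly decreasing in $\alpha$, and (a), (b) and (c) all fail.

### B.2. Overwriting the value 1

Let $X\sim\operatorname{Bin}(3,\theta)$, $\Theta=(0,1)$ and $x=1$. Put $T(\theta,k)=|k-m(\theta)|$, with $m$ as follows.

| $\theta$ | $m(\theta)$ | value of (1) |
|---|---|---|
| $(0,2/5]$ | 0 | $1-(1-\theta)^3$, rising from 0 to $98/125$ |
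| $(2/5,1/2)$ | 3 | $\mathrm P_\theta(X\le1)$, falling from $81/125$ to $1/2$ |
| $1/2$ | 1 | $1$ |
| $(1/2,1)$ | 2 | $1-3\theta^2(1-\theta)$, falling from $5/8$ to $5/9$ at $\theta=2/3$, then rising to 1 |

Conditions A1–A3, B1, B2 and the strict form of B3 hold, but $\theta_x=1/2$ is a jump point. Suppose that the value 1 there is replaced by the lower limit $1/2$. Then $L_\alpha(1)$ is the solution of $\lambda(\theta,1)=\alpha$ in $(0,2/5)$ if $\alpha<98/125$, and the solution in $(2/3,1)$ otherwise. It is strictly increasing in $\alpha$, so (c) fails.

Finally, change $m$ to equal 1 on all of $[1/2,3/5]$. Then (2) holds with $\theta_x=11/20$, and Proposition 1 applies. Nevertheless, $\lambda(\cdot,1)$ takes every value in $(0,1]$, as was claimed possible in Section 3.
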